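# Asymmetric optimal fluctuations for electron-hole pairs in disordered quantum wells and wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the white-noise fluctuations that control optical absorption by an interacting electron-hole pair below the gap. The transition to an asymmetric "dip-bump" fluctuation has been regarded as peculiar to one dimension. We prove that the symmetry is also broken in two dimensions when $\delta=1-\beta^2m_e/m_h$ is small, where $\beta$ is the ratio of the electron and hole couplings to disorder. The asymmetric phase extends to an energy $E_c$ with $\ln|E_c|\simeq2\sigma_c/\delta$, where $\sigma_c$ is given explicitly in terms of the Townes soliton. We obtain the Coulomb shift of the absorption tail on both sides of $E_c$. In one dimension we prove the symmetry breaking and determine the action to all orders in the inverse logarithm of the Coulomb coupling. The known perturbative formula overestimates the repulsion between dip and bump by a finite factor, which we compute.

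## I. Introduction

Below the gap of a disordered semiconductor, light is absorbed in rare places where the random potential binds an electron-hole pair unusually strongly. The optimal fluctuation method [1] reduces the exponent of the absorption rate to a variational problem: find the most probable potential with a pair state at the given energy. Near the exciton line the pair moves as one particle, and the solution is a single symmetric well [2]. Farther from the line, the internal motion of the pair matters.

Mostovoy, Antonsen and Knoester (MAK) [3] studied this regime for white noise that acts on the two particles with opposite signs. In one dimension they found numerically that the optimal fluctuation loses its symmetry and splits into a dip for the hole and a bump for the electron. They estimated its action by first-order perturbation theory. They also concluded that this transition does not occur in two or three dimensions, where disorder would trap only one particle.

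Rigorous tail asymptotics are known for absorption by noninteracting pairs in other disorder models [4] and for one particle in white noise [5]. Parity-broken states are familiar for excitons self-trapped in a lattice [6]. The closest mathematical work concerns planar attractive condensates near collapse [7], including two components that repel each other in an external trap [8]. None of these works determines the optimal fluctuation of a Coulomb pair.

In this paper we go beyond Ref. [3] in two ways. In two dimensions we show that the dip-bump phase does exist, locate its deep-tail boundary, and find the action on both sides. In one dimension we replace the perturbative action by a corrected one with a proven error bound. Both results follow from an exact decomposition of the action into nonnegative terms and a Coulomb term.

Section II defines the model, and Sec. III collects one-particle estimates. The decomposition is derived in Sec. IV and applied to one and two dimensions in Secs. V and VI. Section VII concludes. Three lemmas are proved in the appendices.

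## II. Continuum model and optical absorption

We use the model of Ref. [3]. Let $E<0$ be the photon energy counted from the gap. We measure energies in units of $|E|$ and lengths in units of $\ell=\hbar/\sqrt{2m_h|E|}$. With the hole at $x_1$ and the electron at $x_2$,

$$H[U]=-\Delta_1-\tau\Delta_2+U(x_1)-\beta U(x_2)-g\,w(x_1-x_2).\tag{1}$$

Here $\beta>0$, $\tau=m_h/m_e$, and

$$g=2\sqrt{{\rm Ry}/|E|},\qquad {\rm Ry}=\frac{m_he^4}{2\epsilon^2\hbar^2},\qquad L=\ln\frac1g .$$

For $d=2$ we take $w=1/|x|$. For $d=1$ a cutoff is needed, and we take $w=1/\max(|x|,a)$ with an arbitrary fixed $a>0$. We study the limit $g\to0$, in which disorder dominates the interaction.

Call $(U,\Psi)$ *admissible* if $U\in L^2$, $\Psi\in H^1$ is normalized, and $\langle\Psi,H[U]\Psi\rangle=-1$. The action of the optimal fluctuation is

$$S=\inf_{\rm admissible}S[U],\qquad S[U]=\tfrac12\|U\|^2,\tag{2}$$

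where $\|\cdot\|$ is the $L^2$ norm. For weak white noise of strength $A$, the method gives the absorption rate as

$$\ln F(E)\simeq-|E|^2\ell^d\,S/A .\tag{3}$$

As in Refs. [1–3], we take Eq. (3) as the starting point. Our theorems concern the variational problem (2).

Let $S_{\rm sym}$ be the infimum (2) over potentials that are even about some point. This class includes all radial potentials, so $S<S_{\rm sym}$ means that the symmetry is broken.

For an even $U$ we may also take $|\Psi|^2$ even. Indeed, averaging $|\Psi|^2$ over the inversion preserves the potential energy and does not raise the kinetic energy [9]. Multiplying $U$ by a factor at most one then restores admissibility.

An important parameter is

$$\eta=\beta^2/\tau=1-\delta .$$

Interchanging the two particles and rescaling $U$ maps $\beta\to1/\beta$ and $\eta\to1/\eta$. We therefore assume $\eta\le1$.

The letters $c,C$ denote positive constants that depend only on the fixed parameters. We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ when both $x\lesssim y$ and $y\lesssim x$.

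## III. The one-particle case

For normalized $u\ge0$ define

$$I_\alpha[u]=\|\nabla u\|^2-\tfrac\alpha2\|u^2\|^2,\qquad D_\alpha[u]=I_\alpha[u]-\inf I_\alpha .$$

A positive minimizer $s$ satisfies $hs=0$, where $h=-\Delta-\alpha s^2+\kappa^2$ for some $\kappa>0$. Zero is the simple, isolated lowest eigenvalue of $h$. Expanding the square gives

$$D_\alpha[u]=\langle u,hu\rangle-\tfrac\alpha2\|u^2-s^2\|^2 .\tag{4}$$

Since $\langle\chi s,h\chi s\rangle=\int s^2|\nabla\chi|^2$, it follows that

$$D_\alpha\big[\chi s/\|\chi s\|\big]\le\|\chi s\|^{-2}\int s^2|\nabla\chi|^2 .\tag{5}$$

**One dimension.** Put $\alpha=4\kappa$ and $M(x)=\int_{-\infty}^xu^2$. Completing the square in the manner of Bogomolny [10], we find

$$I_{4\kappa}[u]+\frac{\kappa^2}3=\int\big[u'+\kappa(2M-1)u\big]^2dx=D_{4\kappa}[u].\tag{6}$$

The minimizers are the translates of $s_\kappa=\sqrt{\kappa/2}/\cosh\kappa x$.

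**Lemma 1.** *Let $\varepsilon^2=D_{4\kappa}[u]$ be small, let $M(x_0)=1/2$, and put $s=s_\kappa(\cdot-x_0)$. Wherever $\varepsilon e^{\kappa|x-x_0|}\le c$,*

$$u^2=s^2\big[1+O(\varepsilon e^{\kappa|x-x_0|})\big],\qquad\min(M,1-M)\lesssim e^{-2\kappa|x-x_0|}.$$

*Moreover, $\|u^2-s^2\|+\sup|u^2-s^2|\lesssim\varepsilon$.*

**Two dimensions.** Let $Q$ be the Townes soliton, the positive radial decaying solution of $\Delta Q-Q+Q^3=0$. Put $N=\|Q\|^2\approx11.7$, $q=Q/\sqrt N$, and $q_k(x)=kq(kx)$. The profile $q$ is strictly decreasing, satisfies $\|\nabla q\|=1$, and behaves as $|x|^{-1/2}e^{-|x|}$ at infinity.

The sharp Gagliardo–Nirenberg inequality [11] reads

$$\tfrac N2\|f^2\|^2\le\|\nabla f\|^2\|f\|^2,\tag{7}$$

with equality for every $q_k$. Hence $\inf I_\alpha=0$ for $\alpha\le N$. We abbreviate $D=D_N$.

**Lemma 2.** *Let $k=\|\nabla u\|$. There is a point $x_0$ such that $s=q_k(\cdot-x_0)$ satisfies*

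$$\|u^2-s^2\|^2+\|\nabla(u-s)\|^2+k^2\|u-s\|^2\lesssim D[u].$$

Both lemmas are proved in Appendix A. The second is a consequence of a theorem of Carlen, Frank and Lieb [12].

## IV. Optimal fluctuation for electron-hole states

Let $u^2$ and $v^2$ be the hole and electron densities of $\Psi$, with $u,v\ge0$, and put $n=u^2-\beta v^2$. Write $K_i=\|\nabla_i\Psi\|^2$. The quantities

$$X_1=K_1-\|\nabla u\|^2,\qquad X_2=K_2-\|\nabla v\|^2$$

are nonnegative [9]. We make no product ansatz for $\Psi$.

Admissibility means $K_1+\tau K_2-g\langle w\rangle+\int Un=-1$. We use this to eliminate $\int Un$ from $\|U+\lambda n\|^2$ and obtain the exact identity

$$S[U]=S_0+\lambda\big(\Lambda-g\langle w\rangle\big),\tag{8}$$

$$\Lambda=X_1+\tau X_2+D_\lambda[u]+\tau D_{\eta\lambda}[v]+\lambda\beta\int u^2v^2+\frac{\|U+\lambda n\|^2}{2\lambda}.\tag{9}$$

Here $S_0=\lambda(1+\inf I_\lambda+\tau\inf I_{\eta\lambda})$. We choose $\lambda$ as follows:

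- For $d=1$, put $\kappa_h=(1+\tau\eta^2)^{-1/2}$, $\kappa=\eta\kappa_h$ and $\lambda=4\kappa_h$. Then $S_0=2\lambda/3$.
- For $d=2$, put $\lambda=N$. Then $S_0=N$.

In both cases $S_0$ is the noninteracting action of Ref. [3]. Every term of $\Lambda$ is nonnegative, so a fluctuation with $S[U]\le S_0$ must pay for each of them out of the small Coulomb energy.

## V. Absorption tail in one dimension

The dip that binds the hole is a barrier for the electron. With $\gamma=\beta/\tau$, this barrier is

$$V(x)=\frac{\lambda\beta}{\tau}s_{\kappa_h}^2(x)=\frac{2\gamma\kappa_h^2}{\cosh^2\kappa_hx}.$$

Only the tail of the electron wave function reaches it. The barrier itself is not weak, however, so it cannot be treated to first order.

Assume $\eta<1$. Let $e^{\kappa x}\chi(x)$ be the solution of $-f''+Vf=-\kappa^2f$ that decays at $-\infty$, normalized by $\chi(+\infty)=1$. The equation reads $(e^{2\kappa x}\chi')'=Ve^{2\kappa x}\chi$. Hence $\chi$ is increasing, $0<\chi<1$, and

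$$e^{2\kappa x}\chi'(x)=2\kappa R-O\big(e^{-2(\kappa_h-\kappa)x}\big)\qquad(x\to+\infty),\tag{10}$$

$$2\kappa R=\int Ve^{2\kappa x}\chi\,dx=\int e^{2\kappa x}\big(\chi'^2+V\chi^2\big)dx .\tag{11}$$

Explicitly, $\chi\propto{}_2F_1\big(\tfrac12-i\mu,\tfrac12+i\mu;1+\eta;\tfrac12(1+\tanh\kappa_hx)\big)$ with $\mu^2=2\gamma-\tfrac14$. The connection formula at unit argument gives $\chi\simeq1-Re^{-2\kappa x}$, with the reflection amplitude

$$R=\frac{\Gamma(1-\eta)}{\Gamma(1+\eta)}\,\Gamma(\tfrac12+\eta+i\mu)\,\Gamma(\tfrac12+\eta-i\mu)\,\frac{\cosh\pi\mu}{\pi}.\tag{12}$$

Define the repulsion and the Hartree attraction at separation $r$ by

$$J(r)=4\tau\kappa^2R\,e^{-2\kappa r},\qquad\Phi(r)=\iint s_{\kappa_h}^2(x)\,s_\kappa^2(y)\,w(r+y-x)\,dx\,dy .$$

At large $r$, $\Phi=1/r+O(r^{-3})$ and $\Phi'=-1/r^2+O(r^{-4})$.

**Theorem 1.** *Fix $\beta,\tau,a$ and let $g\to0$.*

*(i) For every $\eta\le1$, we have $S\le S_0$ and $S_{\rm sym}\ge S_0+c$.*

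*(ii) For $\eta<1$,*

$$S=S_0+\lambda\min_{r\ge0}\big[J(r)-g\Phi(r)\big]+O(g^{1+c}).\tag{13}$$

*Every admissible pair with action $S+o(g/L^2)$ has, in $L^2$,*

$$U=-\lambda s_{\kappa_h}^2(x-x_h)+\lambda\beta s_\kappa^2(x-x_e)+O(g^{1/2}).$$

*Its separation is $|x_e-x_h|=r_*+o(1)$, where $r_*\simeq L/2\kappa$ is the large root of*

$$8\tau\kappa^3R\,r^2e^{-2\kappa r}=g.\tag{14}$$

*Proof.* Let $x_h,x_e$ be medians of $u^2,v^2$, and put $r=|x_e-x_h|$.

*Part (i).* Take a product of the two solitons at a distance tending to infinity. Put $U=-\lambda'n$, with $\lambda'$ fixed by admissibility. Then $\lambda'\to\lambda$ and $S[U]\to S_0$.

For a symmetric pair we have $r=0$. If the two $D$ terms in Eq. (9) are small, Lemma 1 gives $\int u^2v^2\ge c$. Thus $\Lambda\ge c$ in every case, while $g\langle w\rangle\le g/a$. This proves (i).

*Lower bound in (ii).* Suppose $S[U]\le S_0$. Then $\Lambda\le g/a$. Lemma 1 and the smallness of $\int u^2v^2$ force $r\to\infty$. They also give the stated form of $U$, through the last term of Eq. (9). Translate and reflect so that $x_h=0$ and $x_e=r$.

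Let $h$ be the operator of Sec. III for the hole soliton. By Eq. (4) and Lemma 1,

$$\langle\Psi,(h\otimes1)\Psi\rangle=X_1+\langle u,hu\rangle\lesssim\Lambda .$$

The same holds for the electron. Both operators have a spectral gap, so up to a phase $\Psi$ lies within $O(g^{1/2})$ of the product of the two solitons. Since $w$ is bounded,

$$\langle w\rangle=\Phi(r)+O(g^{1/2}).\tag{15}$$

Next we show that

$$\Lambda\ge J(r)\,(1-Ce^{-cr}).\tag{16}$$

We may assume $\Lambda\le J(r)$, so that both $D$ terms are $O(e^{-2\kappa r})$. Put $p=r/3$, and let $M$ refer to $v$. Lemma 1 gives

$$v(p)^2=2\kappa e^{-4\kappa r/3}\big[1+O(e^{-\kappa r/3})\big],\qquad M(p)\lesssim e^{-4\kappa r/3}.$$

In Eq. (9) keep only $\tau D_{\eta\lambda}[v]$, written in the form (6), and the overlap term. Restrict both integrals to $x<p$.

Dropping $2\kappa Mv$ from the square costs $O(e^{-\kappa r}M(p)^{3/2})$. Replacing $u^2$ by $s_{\kappa_h}^2$ costs $O(e^{-\kappa r}M(p))$. Therefore

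$$\Lambda\ge\tau\int_{-\infty}^p\big[(v'-\kappa v)^2+Vv^2\big]dx-Ce^{-7\kappa r/3}.$$

With $f=e^{\kappa x}\chi$, integration by parts shows that this integral equals

$$\int_{-\infty}^pf^2\big[(v/f)'\big]^2dx+\frac{\chi'(p)}{\chi(p)}\,v(p)^2\ \ge\ \chi'(p)\,v(p)^2 .$$

Equation (10) now gives Eq. (16).

In particular $J(r)\lesssim g$, so the error in Eq. (16) is $O(g^{1+c})$. Combining Eqs. (8), (15) and (16), we obtain

$$S[U]\ge S_0+\lambda\big[J(r)-g\Phi(r)\big]-O(g^{1+c}).\tag{17}$$

*Upper bound in (ii).* Let $r$ minimize $J-g\Phi$. Then $r=r_*+o(1)$ and $e^{-2\kappa r}\asymp g/L^2$. Take

$$\Psi=s_{\kappa_h}(x_1)\,v(x_2),\qquad v\propto\chi(x)\,s_\kappa(x-r).$$

Since $1-\chi\lesssim\min(1,e^{-2\kappa x})$, the density $v^2$ differs from $s_\kappa^2(\cdot-r)$ by $O(re^{-2\kappa r})=O(g)$ in $L^1$. Use Eq. (5), the bound $s_\kappa^2(x-r)\le2\kappa e^{2\kappa(x-r)}$, and Eq. (11). They give

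$$\tau D_{\eta\lambda}[v]+\lambda\beta\int u^2v^2\le J(r)\,[1+O(g)].$$

Moreover, $\langle w\rangle=\Phi(r)+O(g)$, $K_1+\tau K_2=\frac13+O(g)$, and $\lambda\|n\|^2=\frac43+O(g)$. Hence $U=-\lambda'n$ is admissible for some $\lambda'=\lambda+O(g)$, and the last term of Eq. (9) is $O(g^2)$. This proves Eq. (13).

Finally, at large $r$ the function $J-g\Phi$ has a single minimum. At $r=r_*+t$ with $t$ bounded, it exceeds this minimum by

$$\frac g{r_*^2}\Big[t+\frac{e^{-2\kappa t}-1}{2\kappa}+o(1)\Big].$$

Equation (17) therefore forces $t\to0$ for pairs with action $S+o(g/L^2)$. ∎

The action of MAK, which we denote by $S_B$, contains the bare overlap of the two solitons in place of $J$. At large $r$ this amounts to setting $\chi=1$ in Eq. (11), which gives the Born amplitude

$$R_B=\frac{2\pi\gamma}{\sin\pi\eta}>R .$$

The inequality is strict for all parameters, because $\chi<1$. Since $d\min(J-g\Phi)/d\ln R=J(r_*)\simeq2\kappa g/L^2$, we find

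$$S_B-S=\frac{2\kappa\lambda g}{L^2}\Big[\ln\frac{R_B}R+o(1)\Big].\tag{18}$$

By Eq. (3), the perturbative formula thus misses a term of order $|E|/(AL^2)$ in $\ln F$. It also overestimates the separation by $\ln(R_B/R)/2\kappa$.

For a light electron, $R/R_B\to\beta/(\beta+2)$. For the parameters of Ref. [3], $m_e=m_h$ and $\beta=1/2$, the formulas give $R\approx1.2$ and $R_B\approx4.4$. The sign of the correction agrees with the observation in Ref. [3] that the analytical separation exceeds the numerical one.

## VI. Absorption tail in two dimensions

We begin with a qualitative argument. Trapping the electron in its own bump of radius $1/k$ costs only $\tau\delta k^2$ in Eq. (9), and it gains a Coulomb energy of order $gk$. For small $\delta$ the electron therefore forms a soliton with $k\sim g/\delta$.

On this scale the dip of the hole is a point repulsion, which costs an amount of order $k^2/L$. When $\delta L$ is small enough, the bump moves off center to avoid this cost. The two-dimensional argument of Ref. [3] compares the actions without interaction and so misses this competition.

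To state the result, let $W(r)$ be the Coulomb potential of the soliton,

$$W(r)=\int\frac{q^2(x)}{|x-y|}\,d^2x\quad(|y|=r),\qquad G_\sigma(r)=\frac{W(r)^2}{1+2\pi q(r)^2/\sigma},$$

and define

$$\sigma_c=2\pi\sup_{r>0}\frac{W(r)^2q(0)^2-W(0)^2q(r)^2}{W(0)^2-W(r)^2}.\tag{19}$$

This constant is positive, because $W\simeq1/r$ at large $r$ while $q$ decays exponentially. It is also finite. Indeed, $W$ is strictly decreasing, being a convolution of strictly decreasing radial functions. Near $r=0$ the numerator is $O(r^2)$, and the denominator is $\asymp r^2$ because $\Delta W(0)=2\pi\int_0^\infty(q^2)'\,dr/r<0$.

Rearranging the inequality $G_\sigma(r)<G_\sigma(0)$ shows that $r=0$ is the only maximizer of $G_\sigma$ for $\sigma>\sigma_c$. For $\sigma<\sigma_c$ it is not a maximizer.

We call $b=1-S[U]/N$ the *gain* of a pair. We put $B=1-S/N$ and $B_{\rm sym}=1-S_{\rm sym}/N$.

**Theorem 2.** *Fix $\beta$. Let $g\to0$ and $\delta\to0$, with $\delta L\to\sigma\in[0,\infty]$.*

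*(i) If $\sigma>0$, then*

$$B=\frac{g^2}{4\beta^2\delta}\Big[\max_rG_\sigma(r)+o(1)\Big],\qquad B_{\rm sym}=\frac{g^2}{4\beta^2\delta}\big[G_\sigma(0)+o(1)\big].\tag{20}$$

*Every admissible pair with gain $(1-o(1))B$ has, in $L^2$,*

$$U=-Nq_{k_h}^2(x-x_h)+N\beta\,q_{k_e}^2(x-x_e)+o(k_e).\tag{21}$$

*Here $k_h\to1$, $k_e\asymp g/\delta$, and $r=k_e|x_e-x_h|$ approaches the set of maximizers of $G_\sigma$.*

*(ii) If $\sigma=0$, then $B_{\rm sym}=O(g^2L)$, whereas $B/(g^2L)\to\infty$.*

*(iii) If $\delta=0$, then*

$$B=\frac{2+o(1)}{\sqrt{1+\beta^2}}\,\frac gL.\tag{22}$$

The bump in Eq. (21) has norm $\asymp k_e$, so it is larger than the error term.

*Proof.* Equation (8) becomes $b=g\langle w\rangle-\Lambda$. Put $k_h=\|\nabla u\|$, $k_e=\|\nabla v\|$ and $k_0=\min(k_h,k_e)$. Then

$$\tau D_{\eta N}[v]=\tau\delta k_e^2+\beta^2D[v],\qquad\tau\to\beta^2 .$$

Let $x_h,x_e$ be the centers supplied by Lemma 2.

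*Step 1: a priori bounds.* The planar hydrogen bound $-\Delta-Z/|x|\ge-Z^2$ implies

$$\langle w\rangle\le2\min(K_1,K_2)^{1/2}\le2k_0+C\Lambda^{1/2}.$$

For $b>0$ it follows that $b+\Lambda\lesssim gk_0+g^2$. Consider pairs with $b/g^2\to\infty$; Step 2 shows that only these matter. For them

$$k_0/g\to\infty,\qquad b+\Lambda\lesssim gk_0,\qquad\Lambda=o(k_0^2).\tag{23}$$

By Lemma 2, both $u$ and $v$ are then close to solitons.

Equation (9) also gives $\|U+Nn\|\lesssim\Lambda^{1/2}$ and $\frac N2\|n\|^2=k_h^2+\beta^2k_e^2-O(\Lambda)$. Since $\|U\|^2=2N(1-b)$, both $k_h$ and $k_e$ are bounded. Hence $b,\Lambda\to0$ and

$$k_h^2+\beta^2k_e^2\to1.\tag{24}$$

The following lemma, proved in Appendix B, handles the case of very different radii.

**Lemma 3.** *Suppose that $\Lambda=o(k_e^2)$ and $\mathcal L=\ln(k_h/k_e)\to\infty$. Put $r=k_e|x_e-x_h|$. Then, uniformly in $r$:*

*(a) $\langle w\rangle=k_e[W(r)+o(1)]$.*

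*(b) If also $\Lambda=O(k_e^2/\mathcal L)$, then $D[v]\ge k_e^2\,[2\pi q(r)^2-o(1)]/\mathcal L$.*

*The same statements hold with the particles interchanged.*

*Step 2: trial states.* Fix $r\ge0$ and take $k$ with $g\lesssim k\lesssim gL$. Put

$$\Psi=q_{k_h}(x_1)\,v(x_2),\qquad v\propto\chi\,q_k(\cdot-y),\qquad k|y|=r,\qquad U=-Nn .$$

Here $\chi=0$ for $|x|\le L$, $\chi=1$ for $|x|\ge1/(kL)$, and $\chi$ is linear in $\ln|x|$ in between. This is the usual logarithmic cutoff for a planar repulsive core [13].

The normalization of $v$ changes by $O(L^{-2})$. Since $\ln[1/(kL^2)]=L+O(\ln L)$, Eq. (5) gives

$$D[v]\le k^2\,[2\pi q(r)^2+o(1)]/L .$$

For $k_h\in[\frac12,2]$ we have $\int u^2v^2\lesssim k^2e^{-L/2}$ and $k_e=k(1+o(1))$. The argument for Lemma 3(a) gives $\langle w\rangle=k[W(r)+o(1)]$.

The energy $\langle H\rangle=-k_h^2+o(1)$ is continuous in $k_h$, so some $k_h$ makes the pair admissible. For this pair,

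$$b\ge gk\,[W(r)-o(1)]-\beta^2k^2\Big[\delta(1+o(1))+\frac{2\pi q(r)^2+o(1)}L\Big].\tag{25}$$

For $\sigma>0$, optimizing over $k\asymp g/\delta$ and then over $r$ gives the lower bound on $B$ in Eq. (20). The trial state with $r=0$ is radial and gives the lower bound on $B_{\rm sym}$.

For $\sigma=0$, optimizing over $k\asymp gL$ gives

$$\liminf\frac B{g^2L}\ge\frac{W(r)^2}{8\pi\beta^2q(r)^2}.$$

The right side is unbounded in $r$, so $B/(g^2L)\to\infty$.

*Step 3: upper bounds for $\sigma>0$.* By Step 2 we may assume $b\gtrsim g^2/\delta$. Equation (23) then gives $k_e\gtrsim g/\delta$. The inequality $\tau\delta k_e^2\le\Lambda\lesssim gk_e$ gives the reverse bound.

Thus $k_e\asymp g/\delta\to0$. By Eq. (24), $k_h\to1$ and $\mathcal L=L+O(\ln L)$.

If $\sigma<\infty$, then $\Lambda\lesssim\delta k_e^2\lesssim k_e^2/L$, and both parts of Lemma 3 apply. If $\sigma=\infty$, we use part (a) and $D[v]\ge0$. In either case,

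$$b\le gk_eW(r)-\beta^2\delta k_e^2\Big[1+\frac{2\pi q(r)^2}\sigma\Big]+o\Big(\frac{g^2}\delta\Big)\le\frac{g^2}{4\beta^2\delta}\big[G_\sigma(r)+o(1)\big].\tag{26}$$

This proves the formula for $B$. Since $G_\sigma$ is continuous and vanishes at infinity, it also proves the claim about $r$. Equation (21) follows from Lemma 2, Eq. (9), and $\Lambda=o(k_e^2)$.

Now let the pair be symmetric about the origin. The solitons centered at $x_h$ and at $-x_h$ both approximate $u$, so $k_h|x_h|\to0$. Likewise $k_e|x_e|\to0$. Hence

$$k_0|x_e-x_h|\to0,\tag{27}$$

and Eq. (26) gives the formula for $B_{\rm sym}$.

*Step 4: symmetric pairs for $\sigma=0$.* Suppose that $b/(g^2L)\to\infty$ along a sequence of symmetric pairs. Equation (23) gives $k_0/(gL)\to\infty$, and therefore $\Lambda=o(k_0^2/L)$. Equation (27) still holds. After passing to a subsequence, there are two cases.

- If $k_h\asymp k_e$, then $u$ and $v$ approximate concentric solitons of comparable size. Hence $\Lambda\gtrsim\int u^2v^2\gtrsim k_0^2$.
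- Otherwise $\mathcal L=|\ln(k_h/k_e)|\to\infty$, and $\mathcal L\le L$ by Eqs. (23) and (24). Lemma 3(b) with $r\to0$ gives $\Lambda\gtrsim k_0^2/L$.

Both cases contradict $\Lambda=o(k_0^2/L)$. This completes (ii).

*Step 5: the case $\delta=0$.* As a trial state, take a product of two solitons $q_k$ at distance $\xi=(L/2+2\ln L)/k$, with $U=-Nn$. Admissibility fixes $k=(1+\beta^2)^{-1/2}+o(1)$. We have

$$\Lambda\lesssim(k\xi)^2e^{-2k\xi}\lesssim g/L^2,\qquad\langle w\rangle\ge(1-o(1))/\xi .$$

This gives the lower bound in Eq. (22).

Conversely, let $b\gtrsim g/L$, so that $k_0\gtrsim1/L$. The estimates are symmetric in the two particles, so take $k_e\le k_h$. Then $k_h\asymp1$. Put $\xi=|x_e-x_h|$.

By Lemma 2, $u\ge c$ on a subset $\Omega$ of the unit disk around $x_h$, with area at least $c$. Hence $\int_\Omega v^2\lesssim\Lambda\lesssim g$. Also, $\|v-q_{k_e}(\cdot-x_e)\|^2\lesssim g/k_e\lesssim gL$. Together these bounds give

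$$k_e^2\,q\big(k_e(\xi+1)\big)^2\lesssim gL,\qquad\text{so}\qquad2k_e\xi\ge L-O(\ln L).$$

The event $|x_1-x_h|+|x_2-x_e|>\sqrt L/k_e$ has probability $P\lesssim e^{-c\sqrt L}+gL$. By Hölder's inequality and Eq. (B1), it contributes at most $P^{1/3}\langle w^{3/2}\rangle^{2/3}=o(1/L)$ to $\langle w\rangle$.

Outside this event, $w\le(2+o(1))k_e/L$. Equation (24) and $k_e\le k_h$ give $k_e\le(1+\beta^2)^{-1/2}+o(1)$. The upper bound in Eq. (22) now follows from $b\le g\langle w\rangle$. ∎

Passing to subsequences in (i) and (ii) gives a uniform statement. For each $\sigma_0<\sigma_c$ there is a $g_0>0$ such that $S<S_{\rm sym}$ whenever $g<g_0$ and $\delta L\le\sigma_0$.

The symmetry is therefore broken in an open region of parameters. For small $\delta$, this region starts at an energy that is independent of $\delta$ and ends at

$$\ln\frac{|E_c|}{\rm Ry}\simeq\frac{2\sigma_c}\delta .\tag{28}$$

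Beyond $E_c$ the dip and the bump become asymptotically concentric.

In ordinary units, Eq. (3) reads

$$\ln F\simeq-\frac{N\hbar^2}{2m_hA}\big(|E|-E_C\big),$$

where the Coulomb shift $E_C=B|E|$ is

$$E_C\simeq\frac{\rm Ry}{\beta^2\delta}\max_rG_\sigma(r)\quad\Big(\sigma=\frac\delta2\ln\frac{|E|}{\rm Ry}\Big),\qquad E_C\simeq\frac{8\sqrt{{\rm Ry}\,|E|}}{\sqrt{1+\beta^2}\,\ln(|E|/{\rm Ry})}\quad(\delta=0).\tag{29}$$

The function $\max_rG_\sigma$ equals the rational function $G_\sigma(0)$ for $\sigma>\sigma_c$ and exceeds it for $\sigma<\sigma_c$. The limiting shift is therefore nonanalytic at $E_c$. At $\delta=0$ the shift grows without bound, in contrast to the constant hydrogenic shift expected when disorder traps only one particle.

## VII. Conclusions

The dip-bump optimal fluctuation is not restricted to one dimension. In two dimensions it controls an exponentially wide range of energies when $\beta^2m_e$ is close to $m_h$. Equations (19), (28) and (29) give the boundary of this range and the absorption exponent. In one dimension the symmetry is broken at weak Coulomb coupling for all masses and all $\beta>0$. For $\eta\ne1$, Eq. (13) gives the action up to a power-law error and corrects the perturbative result by the amount (18).

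Some questions remain open. For $\sigma>\sigma_c$ we have proved that the relative displacement tends to zero, but not that the minimizer is exactly radial. We have not evaluated $\sigma_c$ numerically or determined the order of the transition. We have also not treated pre-exponential factors, the planar problem at $\delta$ of order one, or three dimensions.

## Appendix A: One-particle stability estimates

*Proof of Lemma 1.* Put $x_0=0$ and $y=2M-1$, so that $y'=2u^2$. The derivative of $u^2-\kappa(1-y^2)/2$ is $2u(u'+\kappa yu)$.

Integrate this derivative from the end of the line that carries less mass. The Cauchy–Schwarz inequality, Eq. (6), and $\min(M,1-M)\le(1-y^2)/2$ give

$$\big|u^2-\tfrac\kappa2(1-y^2)\big|\le\sqrt2\,\varepsilon\sqrt{1-y^2}.\tag{A1}$$

With $y=\tanh t$, this becomes $|t'-\kappa|\le2\sqrt2\,\varepsilon\cosh t$. On the interval around the origin where the right side is at most $\kappa/2$, we have $t'\ge\kappa/2$. Hence

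$$|t-\kappa x|\le(4\sqrt2\,\varepsilon/\kappa)\sinh|t|$$

on that interval. By continuity, the interval contains all $x$ with $\varepsilon e^{\kappa|x|}\le c$, and for these $t=\kappa x+O(\varepsilon e^{\kappa|x|})$.

The first two claims follow from $u^2=t'/(2\cosh^2t)$ and $\min(M,1-M)\le e^{-2|t|}$.

In this region $|u^2-s^2|\lesssim\varepsilon e^{-\kappa|x|}$. Outside it, monotonicity of $y$ gives $1-y^2\lesssim\varepsilon^2$. The mass of $u^2$ there is thus $O(\varepsilon^2)$, and so are its values, by Eq. (A1). The same is true of $s^2$, which proves the last claim. ∎

*Proof of Lemma 2.* Consider $\mathcal J[\psi]=\|\nabla\psi\|^2-\|\psi^2\|$ on normalized real functions. Its minimizers $\varphi$ are, up to sign, the translates of one dilate of $q$. Theorem 2.6 of Ref. [12], with exponent 4, implies

$$\mathcal J[\psi]-\min\mathcal J\ge c\inf_\varphi\|\psi^2-\varphi^2\|^2\qquad\text{whenever }\|\psi^2\|\le\|\varphi^2\| .$$

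The lemma is scale invariant, so we may dilate $u$ until $\|\nabla u\|=\|\nabla\varphi\|$. Then $\|u^2\|\le\|\varphi^2\|$ by Eq. (7), and

$$\mathcal J[u]-\min\mathcal J=\|\varphi^2\|-\|u^2\|\lesssim D[u].$$

Thus $\|u^2-s^2\|^2\lesssim D[u]$ for a suitable translate $s$. Equation (4) now gives $\langle u,hu\rangle\lesssim D[u]$.

On the orthogonal complement of $s$, the form of $h$ controls the squared $H^1$ norm. Since $u$ and $s$ are normalized and $\langle u,s\rangle\ge0$, we obtain $\|u-s\|_{H^1}^2\lesssim D[u]$. ∎

## Appendix B: A narrow hole inside a wide electron state

We prove Lemma 3. Translate and rescale so that $x_h=0$ and $k_e=1$, and put $\varrho=1/k_h=e^{-\mathcal L}$. The quantities $D[u]$, $D[v]$, $X_i$ and $\int u^2v^2$ all scale as $k_e^2$. By Lemma 2,

$$\|u-q_{1/\varrho}\|\to0,\qquad\|v-q(\cdot-x_e)\|_{H^1}\to0,\qquad K_2\to1 .$$

*Part (a).* In the plane, $|x|^{-3/2}$ is form bounded with respect to $-\Delta$. Therefore

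$$\langle w^{3/2}\rangle\lesssim1+K_2.\tag{B1}$$

Replacing $w$ by $\min(w,T)$ thus changes $\langle w\rangle$ by $O(T^{-1/2})$, and the same is true of $W$.

The truncated potential is bounded and uniformly continuous. The hole coordinate tends to zero in probability, and $v^2-q^2(\cdot-x_e)\to0$ in $L^1$. Taking the limit at fixed $T$ and then letting $T\to\infty$ proves (a).

*Part (b).* Now $D[v]+\int u^2v^2\lesssim1/\mathcal L$. Let $m(t)$ be the mean of $v$ over the circle $|x|=t$, and put $t_0=1/\mathcal L$. We estimate $m$ at two radii and then bound the cost of joining the two values.

*Outer radius.* The mean of any $f\in H^1$ over the circle $|x|=t_0$ is $O\big(\sqrt{\ln(1/t_0)}\,\|f\|_{H^1}\big)$. By Lemma 2, $\|v-q(\cdot-x_e)\|_{H^1}^2\lesssim1/\mathcal L$. Hence

$$m(t_0)=q(r)+o(1).\tag{B2}$$

*Inner radius.* Consider the annulus $\mathcal A=\{\varrho<|x|<2\varrho\}$. Since $\|u-q_{1/\varrho}\|\to0$, we have $u\ge c/\varrho$ on at least half of $\mathcal A$. The mean of $v^2$ over that half is $\lesssim\int u^2v^2\to0$.

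Also, $\|\nabla v\|_{L^2(\mathcal A)}\to0$, because $v$ is close to a fixed smooth profile in $H^1$. By the scale-invariant Poincaré inequality, the mean of $v$ over all of $\mathcal A$ tends to zero. Hence

$$m(t_1)=o(1)\quad\text{for some }t_1\in(\varrho,2\varrho).\tag{B3}$$

*Cost.* Let $\tilde v$ equal $v$ outside the disk $|x|<t_0$ and be harmonic inside it. Then

$$\|\nabla v\|^2=\|\nabla\tilde v\|^2+\|\nabla(v-\tilde v)\|^2 .$$

Both $v$ and $\tilde v$ are bounded in $H^1$, and hence in $L^8$ and $L^{16}$. By Hölder's inequality, the integrals of their second and fourth powers over the disk are $O(t_0^{3/2})$.

Applying Eq. (7) to $\tilde v$ therefore gives $\|\nabla\tilde v\|^2\ge\frac N2\|v^2\|^2-Ct_0^{3/2}$. Consequently,

$$D[v]\ge\|\nabla(v-\tilde v)\|^2-C\mathcal L^{-3/2}.$$

Inside the disk, all circular means of $\tilde v$ equal $m(t_0)$. The Cauchy–Schwarz inequality then gives

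$$\|\nabla(v-\tilde v)\|^2\ge2\pi\int_{t_1}^{t_0}m'(t)^2\,t\,dt\ge\frac{2\pi\,[m(t_0)-m(t_1)]^2}{\ln(t_0/t_1)} .$$

Since $\ln(t_0/t_1)\le\mathcal L$, Eqs. (B2) and (B3) prove (b).

The proof used only the bounds on $D[u]$, $D[v]$, $X_i$ and $\int u^2v^2$, so it also applies with the particles interchanged. ∎
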